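# Exact Positions and Widths of the Kondo Resonances in Two-Level and Double Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the resonances in the zero-temperature nonlinear conductance of strongly interacting quantum dots to all orders in the lead coupling Γ. We treat (i) a dot with two spin-degenerate levels, probed by a weakly coupled second lead, and (ii) a serial double dot with weak interdot tunneling. The Bethe ansatz expresses the current as an average of known phase factors, with weights that do not depend on the gate voltage. This fixes the singular points without knowledge of the weights. Along the gate axis the Kondo satellites have half-width exactly Γ, and the central resonance Γ/2. We obtain their positions in closed form, from the Kondo regime to mixed valence. The central resonance stays exactly at zero bias up to a critical gate voltage, at which the satellite lines end.

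PACS numbers: 73.63.Kv, 72.15.Qm, 73.23.Hk

Excited levels add side peaks to the Kondo resonance [1]. For a dot with two spin-degenerate levels, Pohjola *et al.* [2] predicted three peaks in the nonlinear conductance. Their resummation of tunneling diagrams places them at zero bias and at plus or minus the level spacing. Such triplets are seen in carbon nanotubes [3], where the side lines also move with the gate voltage [4]. Controlled analytical results exist at weak Kondo coupling [5] and at low bias [6], and the crossover has been studied numerically [7]. The Bethe ansatz gives the thermodynamics [8], in closed form in the Kondo limit [9]. Closest to our work are Moore and Wen [10] and Konik *et al.* [11]. They estimated the field-split peak of a single level from the density of states and the scattering phases of Bethe excitations. Both treatments are approximate, because the overlaps of an electron with these excitations are unknown.

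In this Letter we show that the positions and widths of the resonances do not depend on these overlaps, and we calculate them. We consider (i) the two-level dot, to first order in the coupling to the second lead, and (ii) two dots in series, to second order in the interdot tunneling. The Coulomb repulsion is infinite. The level spacing, the gate voltage and Γ are arbitrary. As usual, the position and half-width of a resonance mean the real part of a singular point and its distance from the real axis. We do not obtain the full line shape, nor the single dot with comparable couplings to both leads.

Our starting point is the Bethe ansatz in its standard thermodynamic form, including the completeness of its string solutions. Expansions in exact quasiparticle amplitudes were used by Lesage, Saleur and Skorik [12], who also related damped oscillations to the poles of these amplitudes. The new step is to continue the current in the gate voltage at fixed bias, which requires only that the overlaps are probabilities. We then solve the Bethe equations by a conformal map. The results are Eqs. (16)–(19).

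Let the levels be $\varepsilon_+$ and $\varepsilon_-=\varepsilon_++\Delta$, with $\Delta>0$. The dot is either empty, $|0\rangle$, or in one of four states $|m\rangle$, $m=(\pm,\sigma)$. Each state couples with equal strength to its own lead channel. With the lead unfolded and $\hbar=v_F=1$,

$$
H=-i\sum_m\int dx\,\psi_m^\dagger\partial_x\psi_m+\sum_m\varepsilon_m|m\rangle\langle m|+\sqrt\Gamma\sum_m\big[\psi_m^\dagger(0)|0\rangle\langle m|+{\rm h.c.}\big].\tag{1}
$$

The Fermi energy is zero. The band is flat, and its half-width $D$ exceeds all other scales. The gate shifts $\varepsilon_+$ at fixed $\Delta$.

Let $\hat S$ be the many-body scattering operator, $\psi^{\rm out}=\hat S^{-1}\psi^{\rm in}\hat S$, and let $S_0$ be its eigenvalue on the Fermi sea. For a normalized excited state $|\chi\rangle$ of the lead we define

$$
\mathcal S_\chi=\langle\chi|\hat S|\chi\rangle/S_0 .\tag{2}
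$$

In system (i) a probe lead with $\Gamma_R\ll\Gamma$ is held at the chemical potential $eV$. Equation (1) gives $\psi_m^{\rm out}=\psi_m^{\rm in}-i\sqrt\Gamma\,|0\rangle\langle m|$. Its anticommutator with $\psi_m^{{\rm in}\dagger}$ yields $1-i\Gamma G_m^R$, where $G_m^R$ is the dot Green function. At positive energy this is the amplitude (2) for one added electron. At negative energy it is the conjugate of the amplitude for one hole [13]. The spectral density therefore obeys $\pi\Gamma A_m=1-{\rm Re}\,\mathcal S_m$, and the current formula of Ref. [14] gives

$$
\frac{dI}{dV}=\frac{2e^2}{h}\frac{\Gamma_R}{\Gamma}\sum_m\big[1-{\rm Re}\,\mathcal S_m(eV)\big].\tag{3}
$$

In system (ii) each dot couples with strength Γ to its own lead, and the pair holds at most one electron. Let $eV=\mu_L-\mu_R>0$, and let $d=\varepsilon_r-\varepsilon_l$ be the detuning. Without the hopping $t$ the charge on each side is conserved. We then recover Eq. (1), with $\varepsilon_+=\varepsilon_l-\mu_L$ and $\Delta=eV+d$.

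The hopping is $t(X+X^\dagger)$ with $X=\sum_\sigma|r\sigma\rangle\langle l\sigma|$. The golden rule gives $I=et^2C(eV)$, where $C$ is the Fourier transform of $\langle X^\dagger(\tau)X(0)\rangle$. With $J=\sum_\sigma\psi^\dagger_{r\sigma}\psi_{l\sigma}$, the equation of motion is $\dot X=i\Delta X+J^{\rm in}-J^{\rm out}$. Both $J^{\rm in}$ and $J^{\rm out}$ have the spectrum $\omega/\pi$, and their cross spectrum is $(\omega/\pi)\mathcal S_J$. Here $\mathcal S_J$ is the amplitude (2) for the state of energy $\omega$ created by $J$. Thus

$$
I=\frac{4e^2}{h}\frac{t^2}{d^2}\,V\big[1-{\rm Re}\,\mathcal S_J(eV)\big].\tag{4}
$$

In both systems we need $\mathcal S$ for a state of energy $\omega=|eV|$. We consider $0<\omega<\Delta$, which contains the satellite lines. For the double dot this means $d>0$.

We now state what we use from the exact solution [8,15]. Energies are measured in units of $\gamma=\Gamma/2\pi$. The substitution $\psi_{-\sigma}\to e^{i\Delta x}\psi_{-\sigma}$ turns the splitting into $\Delta$ times a conserved number, so the model remains integrable. Its eigenstates contain strings of $n=1,\dots,4$ electrons, together with spin and orbital rapidities. A string has a real rapidity $\lambda$ and the bare energy $n\lambda+b_n$, with $(b_1,\dots,b_4)=(0,0,\Delta,2\Delta)$. The incoming wave functions do not contain $\varepsilon_+$. On passing the dot, each string acquires the factor $(\lambda-\varepsilon_+-i\pi n)/(\lambda-\varepsilon_++i\pi n)$.

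In the ground state the $n$-strings fill $\lambda<B_n$, and spin degeneracy implies $B_1=B_3=-\infty$. The dressed energies $E_n$ and the dot contributions $\sigma_n$ to the rapidity densities satisfy

$$
E_n^++\sum_m R_{nm}*E_m^-=n\lambda+b_n,\qquad E_n(B_n)=0,\tag{5}
$$

$$
\sigma_n^++\sum_m R_{nm}*\sigma_m^-=a_n(\lambda-\lambda_g).\tag{6}
$$

Here $n,m=1,\dots,4$ label strings, the superscripts $\pm$ denote the parts at $\lambda\gtrless B_n$, and $*$ is convolution. Further, $a_n(\lambda)=n/(\lambda^2+\pi^2n^2)$, and the kernel has the Fourier transform

$$
\hat R_{nm}(k)=\frac{q^{|n-m|}-q^{n+m}}{1-q^2},\qquad q=e^{-\pi|k|}.\tag{7}
$$

The convolution with $E_4^-$ diverges as $-3n\ln D$. We absorb this term into the origin of $\lambda$. The dot then sits at $\lambda_g=\varepsilon_++3\ln D+c$, with a constant $c$ fixed below.

States with energy below $\Delta$ consist of extra strings and holes, each costing $|E_n(\lambda)|$. Orbital rapidities cost at least $\Delta$. Spin rapidities cost nothing and do not enter Eqs. (5) and (6). We shall find that every $E_n$ increases with $\lambda$. The limits at $\lambda\to-\infty$ are $0,-\Delta,0,-\infty$ for $n=1,\dots,4$.

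We expand $|\chi\rangle$ in the incoming Bethe states $\alpha$ of energy $\omega$, on which $\hat S$ is diagonal. The scattering phase of an excitation varies with its rapidity at the rate $2\pi\sigma_n$ [11]. When all rapidities are at the Fermi points, the total phase is the Friedel phase $\phi_0$ [16]. Hence

$$
\mathcal S=e^{i\phi_0}\sum_\alpha P_\alpha\prod_{j\in\alpha}r_{n_j}(\lambda_j),\qquad r_n(\lambda)=\exp\Big[\pm2\pi i\int_{B_n}^{\lambda}\sigma_n\Big].\tag{8}
$$

The upper sign refers to an extra string and the lower sign to a hole. Each added electron contributes to $\phi_0$ its dot occupation times $2\pi$, and each removed electron contributes the opposite. The occupations per spin are $\int(\sigma_2^-+\sigma_4^-)$ for the lower level and $\int\sigma_4^-$ for the upper one. The weights $P_\alpha=|\langle\alpha|\chi\rangle|^2$ are unknown. However, they are nonnegative, sum to one, and do not depend on $\lambda_g$.

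Define $\lambda_1$ and $\lambda_2$ by $E_1(\lambda_1)=\omega=-E_2(\lambda_2)$. We claim that *$\mathcal S$ is analytic in $\lambda_g$ in the strip $-3\pi<{\rm Im}\,\lambda_g<2\pi$, except on the two half-lines*

$$
C_1=\{\lambda+i\pi:\ \lambda\le\lambda_1\},\qquad C_2=\{\lambda-2\pi i:\ \lambda\ge\lambda_2\}.\tag{9}
$$

First we continue the individual factors. The matrix $\hat R$ is bounded and uniformly positive definite. Equation (6) therefore has the solution

$$
\sigma_n(\lambda)=a_n(\lambda-\lambda_g)-\sum_{m=2,4}\int_{-\infty}^{B_m}d\mu\,F_{nm}(\lambda,\mu)\,a_m(\mu-\lambda_g).\tag{10}
$$

The resolvent $F$ is independent of the gate. It obeys $F=K-FK$, where the product runs over occupied rapidities and $K=R-1$ is a sum of Lorentzians $a_j$ with $j\ge1$. Thus $F$ is analytic for $|{\rm Im}\,\mu|<\pi$.

Within the strip, only the pole $\mu=\lambda_g+2\pi i$ of the term $m=2$ can reach the integration path. Crossing the path at ${\rm Re}\,\lambda_g<B_2$ adds a residue proportional to $F_{n2}(\lambda,\lambda_g+2\pi i)$, which is analytic down to ${\rm Im}\,\lambda_g=-3\pi$. The integral in Eq. (10) thus needs only a cut running to the right from $B_2-2\pi i$. This cut is part of $C_2$. The same argument applies to $\phi_0$.

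The first term of Eq. (10) contributes to $r_n$ the factor

$$
\left[\frac{\lambda-\lambda_g-i\pi n}{\lambda-\lambda_g+i\pi n}\right]^{\pm1},
$$

divided by its value at $\lambda=B_n$. Extra strings give poles at $\lambda_g=\lambda+i\pi n$, and holes give poles at $\lambda_g=\lambda-i\pi n$. Holes exist only for $n=2,4$. The poles inside the strip therefore come from 1-strings and 2-holes. No excitation has energy above $\omega$, so these poles lie on $C_1$ and $C_2$. The normalization can add only the point $B_2-2\pi i$.

Next we bound the products, whose number of factors is unlimited. For $\lambda_g$ in a compact subset of the cut strip there is a constant $M$ such that

$$
|r_n(\lambda)-1|\le M|E_n(\lambda)|\qquad\text{whenever }|E_n(\lambda)|\le\omega .\tag{11}
$$

For even $n$ the allowed rapidities form a compact interval. On it $r_n$ is smooth, $r_n(B_n)=1$, and $E_n$ has only a simple zero at $B_n$. This gives Eq. (11).

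For odd $n$ we must control $\lambda\to-\infty$. Equation (7) implies $(1+q^2)\hat R_{nm}-q(\hat R_{n-1,m}+\hat R_{n+1,m})=\delta_{nm}$. Applying this identity to Eq. (6) and to the derivative of Eq. (5), we obtain for $n=1,3$

$$
\sigma_n=\kappa*(\sigma^+_{n-1}+\sigma^+_{n+1}),\qquad E_n=\kappa*(E^+_{n-1}+E^+_{n+1}).\tag{12}
$$

Here $\kappa(\lambda)=[4\pi\cosh(\lambda/2)]^{-1}$, $\sigma_0^+=\delta(\lambda-\lambda_g)$ and $E_0^+=0$. The functions $\sigma^+_{2}$ and $\sigma^+_{4}$ remain bounded under the continuation, and they vanish far to the left. Thus $r_n-1=O(e^{\lambda/2})$, while $E_n$ is bounded below by a positive multiple of $e^{\lambda/2}$. This again gives Eq. (11).

The energies in a state $\alpha$ add up to $\omega$, so every product in Eq. (8) is bounded by $e^{M\omega}$. An average of uniformly bounded analytic functions is analytic. This proves the claim.

Near the tip of $C_2$, only states containing a 2-hole of energy above $\omega/2$ can contribute a singularity. Each state contains at most one such hole, and these states give a Cauchy integral over its rapidity $\lambda$. As $\lambda\to\lambda_2$, the other excitations lose all their energy and, by Eq. (11), their product tends to one. The jump across $C_2$ then approaches a nonzero constant times the probability density of the hole. The same holds for $C_1$ and a 1-string.

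Each tip is therefore singular, provided that $\chi$ has weight on states in which the corresponding excitation carries nearly all the energy. No conservation law excludes these states, but we have not calculated their weights. This proviso concerns only whether a resonance appears in a given amplitude. It does not affect its location or Eq. (9).

It remains to solve Eq. (5). For $s\ge0$ define the angle $\theta(s)\in[0,\pi)$ by

$$
s=1-\theta\cot\theta+\ln(\theta/\sin\theta).\tag{13}
$$

Then $p(s)=\theta'(s)/\pi$ is a probability density. Let $Y(s)$ be the distance between the two positive roots $u$ of $u-1-\ln u=s$. Both functions are set to zero for $s<0$. Their Laplace transforms are

$$
\tilde p(z)=\frac{z^ze^{-z}}{z!},\qquad \tilde Y(z)=\frac{1}{z^2\tilde p(z)} .
$$

The first formula is Hankel's integral for $1/z!$, taken along the steepest-descent path $u=\theta e^{i\theta}/\sin\theta$ [17]. The second follows from $z\tilde Y=\int_0^\infty du\,e^{-z(u-1-\ln u)}$. Consequently $p*Y'$ is the unit step, and $|\tilde p(ik)|^2=(1-q^2)/(2\pi|k|)$.

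Consider the map

$$
\zeta(w)=w+2\ln w+2\ln(w+\Delta).\tag{14}
$$

Its Kondo limit is the algebraic curve of Ref. [9]. It is one-to-one on the upper half-plane, since ${\rm Im}\,\zeta'<0$ there. Its image is the upper half-plane with two horizontal slits, at heights $\pi n$ for $n=2,4$. The slits are the images of $(-\Delta,0)$ and $(-\infty,-\Delta)$. They extend from $-\infty$ to tips whose real parts we identify with $B_n$.

Let $w(\zeta)$ be the inverse map, and put $v_n(\lambda)={\rm Im}\,w(\lambda+i\pi n)$. Let $\ell_n(\lambda)$ be the distance between the two real preimages of a point $\lambda+i\pi n$ on a slit, with $\ell_n=0$ elsewhere. The solution of Eq. (5) is

$$
E_n^-(\lambda)=-\int_0^\infty ds\,p(s)\,\ell_n(\lambda+s),\qquad E_n^+=\frac1\pi\,Y*v_n' .\tag{15}
$$

To verify this, note that ${\rm Im}\,w(\zeta)$ is harmonic and vanishes on the real axis and on the slits. It differs from ${\rm Im}\,\zeta$ by a bounded function. The upper side of a slit corresponds to the left preimage. By the Cauchy–Riemann equations, the vertical derivative thus jumps by $-\ell_n'$ across slit $n$. It follows that

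$$
v_n=\pi n+\sum_m G_{nm}*\ell_m',\qquad \hat G_{nm}=\frac{q^{|n-m|}-q^{n+m}}{2|k|},
$$

where $G$ is the Dirichlet Green function of the half-plane between the heights $\pi n$ and $\pi m$.

Since $\hat G=\pi|\tilde p(ik)|^2\hat R$, this equation reads $v_n/\pi=p*\big(n-\sum_mR_{nm}*E_m^{-\prime}\big)$. The second formula of Eq. (15) gives $v_n/\pi=p*E_n^{+\prime}$. The two functions convolved with $p$ are bounded, and $\tilde p(ik)$ has no zeros. By Wiener's Tauberian theorem they are equal. This is the derivative of Eq. (5).

The supports in Eq. (15) are correct, because $\ell_n$ vanishes for $\lambda>B_n$ and $v_n$ vanishes for $\lambda<B_n$. The signs and the monotonicity follow from $\ell_n'\le0$ and ${\rm Im}\,w'>0$. The limits at $-\infty$ follow from $\ell_2\to\Delta$, $\ell_4\sim|\lambda|$ and $v_n\to0$.

To check the integration constants, we take the second difference in $n$ of Eq. (5), for $n=1,2,3$ and $\lambda\to-\infty$. The kernel $2R_{nm}-R_{n-1,m}-R_{n+1,m}$ has total weight $\delta_{nm}$. For $m=4$ its transform is $O(k^2)$, so it removes the asymptotically linear function $E_4^-$. With $b_0=0$ we find $2b_n-b_{n-1}-b_{n+1}=-\Delta\,\delta_{n2}$, as required. The remaining freedom is the origin of $\lambda$. Because $R$ is positive definite, Eq. (5) is a convex minimization problem, and this solution is the ground state.

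The constant $c$ follows from the regime $\varepsilon_+<0<\varepsilon_-$ with $|\varepsilon_\pm|\gg1$, where a 2-hole at $\lambda_g$ describes the emptied dot. Equation (13) gives $\int_0^s(1-\theta/\pi)\,ds'=\ln s+1+o(1)$. Equation (15) then yields

$$
-E_2(\lambda_g)\simeq-\varepsilon_++\ln\big(|\varepsilon_+|\varepsilon_-^2/D^3\big)-c-1 .
$$

In second-order perturbation theory the empty state has the energy $\sum_m\ln(|\varepsilon_m|/D)$, and the occupied state has $\varepsilon_++\ln(|\varepsilon_+|/D)$. Their difference reproduces all the logarithms and fixes $c=-1$.

We can now state the results. Restoring units and putting $w=\varepsilon_+-x$, we define

$$
\Phi(x)=1-\frac x\gamma+\ln\frac{(x-\varepsilon_+)^2(x-\varepsilon_-)^2}{\gamma D^3}.
$$

The tip of $C_2$ describes the satellites. *In the plane of gate and bias voltage they are centered on the line*

$$
|eV|=\mathcal E(\varepsilon_+)\equiv\frac1\pi\int_{\varepsilon_+}^{\varepsilon_-}dx\;\theta\big(\Phi(x)\big),\tag{16}
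$$

*and their half-width along the gate axis is exactly* Γ. Here $\theta=0$ for $\Phi<0$, and Eq. (16) is Eq. (15) for $-E_2(\lambda_g)$, integrated by parts. Solving the same singularity condition for the bias, at real gate voltage, gives the complex resonance energy

$$
\Omega_s=\mathcal E(\varepsilon_++i\Gamma).\tag{17}
$$

This is the energy at which the exact amplitude $r_2$ has its pole. It is obtained from Eq. (16) by continuing $\Phi\to\Phi-2\pi i$, with the end points following the zeros. For the double dot the same formulas hold with $\Delta=eV+d$.

The satellite line reaches zero bias when the maximum of $\Phi$ between the levels drops to zero, that is, at $\lambda_g=B_2$. This happens at $\varepsilon_+=\varepsilon_c$, where

$$
\varepsilon_c=\gamma-y+\gamma\ln\frac{y^2(\Delta-y)^2}{\gamma D^3},\qquad y=\tfrac12\Big(\Delta+4\gamma-\sqrt{\Delta^2+16\gamma^2}\Big).\tag{18}
$$

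The tip of $C_1$ describes the central resonance. Its half-width along the gate axis is exactly $\Gamma/2$, and its complex energy is $\Omega_0=E_1(\lambda_g-i\pi)$. Equation (12) implies $E_1(\lambda+i\pi)+E_1(\lambda-i\pi)=E_2^+(\lambda)$, so that ${\rm Re}\,\Omega_0=E_2^+(\lambda_g)/2$. Hence *the central resonance lies exactly at zero bias for $\varepsilon_+\le\varepsilon_c$, and it leaves zero bias where the satellite lines end.*

For $\varepsilon_+<\varepsilon_c$ we insert $v_1(\lambda)=[w(\lambda+i\pi)-w(\lambda-i\pi)]/2i$ into Eq. (15), extending $w$ to the lower half-plane by reflection. After the shift by $-i\pi$ the two terms become the real preimages on either side of $w=0$. We obtain

$$
\Omega_0=-\frac{i}{2\pi}\int dx\;Y\big(-\Phi(x)\big),\tag{19}
$$

where the integral covers the interval around $\varepsilon_+$ on which $\Phi<0$. Equations (18) and (19) give the exact form, and the range of validity, of the pinning found in Ref. [2].

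Two limits provide independent checks. For large $s$, Eq. (13) gives $\theta=\pi(1-j)$ with $1/j-\ln j=s+O(j)$. When both levels lie far below the Fermi energy, the leading real and imaginary parts of Eq. (17) are

$$
\Omega_s\simeq\Delta-\gamma\ln\frac{\varepsilon_+}{\varepsilon_-}-2\pi i\,\frac{\gamma^2\Delta}{\varepsilon_+\varepsilon_-}.\tag{20}
$$

The first term is the satellite position of Ref. [2], and the second is the second-order shift of the spacing. The third gives half the golden-rule rate $4\pi\gamma^2\int_0^\Delta d\omega'\,(\varepsilon_--\omega')^{-2}$ for the decay of the upper level by cotunneling.

In the Kondo limit we have $\Delta,T_0\ll\gamma$, with $T_0^4=\gamma D^3\exp(\varepsilon_+/\gamma-1)$. Then $\Phi=2\ln\big(|x-\varepsilon_+||x-\varepsilon_-|/T_0^2\big)$, and Eq. (18) becomes $\Delta=2T_0$. For $\Delta\gg T_0$ we find

$$
\Omega_s=\Delta\big[1-j-2\pi i\,j^2+O(j^3)\big],\qquad \Omega_0\simeq-i\sqrt{\frac{2{\rm e}}{\pi}}\,\frac{T_0^2}{\Delta},\tag{21}
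$$

where ${\rm e}$ is Euler's number and $1/j-\ln j=4\ln(\Delta/{\rm e}T_0)$. The equation for $j$ is the two-loop flow of the SU(4) Kondo coupling. If $2T_0$ is identified with the radius of convergence of the weak-splitting series of Ref. [9], then $|\Omega_0|$ equals the SU(2) Kondo temperature obtained there, including its prefactor.

These results can be tested in nanotube dots with one weak contact [3], provided the two doublets are equally coupled. Unequal couplings add a further gate dependence [4]. The single curve (16) describes the cotunneling line for $\varepsilon_-<0$ and turns into the edge of the Coulomb diamond for $\varepsilon_->0$. Its half-width in gate energy is Γ throughout. Where the line is narrow in bias, Eq. (17) reduces to

$$
|{\rm Im}\,\Omega_s|\simeq\Gamma\,|\partial\mathcal E/\partial\varepsilon_+| ,
$$

which relates the linewidth to the slope of the line in the stability diagram. The maxima of $dI/dV$ also depend on $P_\alpha$ and $\phi_0$. They can be displaced from the resonance positions, and by different amounts for the two signs of the bias. Unequal positions of the two side maxima are indeed found numerically [7].

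In summary, we have located the three Kondo resonances of a two-level dot exactly in the limit of a weak probe, together with the corresponding resonances of a weakly coupled double dot. Their widths in gate energy are not renormalized at all. Their positions follow from one-dimensional integrals that hold from the Kondo regime to mixed valence. The line shapes and the symmetrically biased single dot remain open.
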